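\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\scflp}{\mbox{\rm SCFLP}\xspace}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\suml}{\sum\limits}

\begin{document}

\title{A 1.99-Approximation for the Soft-Capacitated Facility Location Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the metric Soft-Capacitated Facility Location Problem (\scflp), a facility
may be opened several times, and each copy serves a limited number of cities.
The best approximation factor known for this problem has been $2$ since 2003,
and $2$ is also the integrality gap of its natural linear relaxation. We give
a deterministic, combinatorial $1.99$-approximation. The algorithm solves a
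linearized instance greedily, exchanges some of the open facilities for copies
that are paid at their exact price, and ends with a greedy augmentation. The
first two phases are analyzed through factor-revealing programs of unbounded
size. We reduce them to three and two blocks of variables, the first using the technique
of upper bound factor-revealing programs of Fernandes, Meira, Miyazawa, and
Pedrosa. All multipliers are explicit, and the proof needs no computer. The
same factor holds for arbitrary non-decreasing subadditive facility costs.
\end{abstract}

\section{Introduction}

Consider a finite set $C$ of \emph{cities}, a finite set $F$ of
\emph{facilities}, and a metric $d$ on $C\cup F$, in which distinct points may
be at distance zero. Facility $i$ has an opening cost $f_i\ge 0$ and an integer
capacity $u_i\ge 1$. Any number of copies of $i$ may be opened, at $f_i$ each,
and one copy serves at most $u_i$ cities. A \emph{star} is a pair $(i,S)$ with
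$i\in F$, $S\subseteq C$, and $1\le |S|\le u_i$. Its opening cost is $f_i$ and
its connection cost is $\sum_{j\in S}d(i,j)$. The {\sc Soft-Capacitated
Facility Location Problem} (\scflp) asks for a partition of $C$ into stars of
minimum total cost. Equivalently, a facility $i$ that serves $k$ cities costs
$f_i\lceil k/u_i\rceil$. An algorithm is a
\emph{$(\gamma_f,\gamma_c)$-approximation} if its output costs at most
$\gamma_fF^*+\gamma_cC^*$ whenever some solution has opening cost $F^*$ and
connection cost $C^*$.

When $u_i\ge|C|$ for all $i$, this is the metric uncapacitated problem. Guha
and Khuller~\cite{GuhaK99} showed that it is hard to approximate below
$1.463\ldots$, and Sviridenko weakened their assumption to
$\mathrm{P}\ne\mathrm{NP}$ (see~\cite{Vygen05}). For many years the best factor
was the $1.488$ of Li~\cite{Li13}. The gap was closed recently: a rounding
algorithm for $k$-median by OpenAI~\cite{OpenAI26} comes arbitrarily close to
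the lower bound, and Hajiaghayi, Mahdian, and Mirrokni~\cite{HMM26} attain it.

For the \scflp, Chudak and Shmoys~\cite{ChudakS99} obtained a factor of $3$
when all capacities are equal. For general capacities, the factor went from
$4$ (Jain and Vazirani~\cite{JainV01}) to $2+\sqrt3+\varepsilon$ (Arya
\etal~\cite{AryaGKMMP04}), to $3$ (Jain \etal~\cite{JainMMSV03}), and then to
$2$ (Mahdian, Ye, and Zhang~\cite{MahdianYZ03,MahdianYZ06}). To our knowledge,
the last result, from 2003, has not been improved, and it was open whether any
constant smaller than $2$ can be achieved.

There are two obstacles at the value $2$. First, the natural linear relaxation
has integrality gap $2$~\cite{MahdianYZ06}. With one facility of cost $1$ and
capacity $u$, and $u+1$ cities at the same place, it pays $1+1/u$, while two
copies are needed. Second, the algorithm of~\cite{MahdianYZ06} rests on the
linearization
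\begin{equation}\label{eq-linear}
  f_i\lceil k/u_i\rceil\ \le\ f_i+k\,a_i,
  \qquad\mbox{where } a_i=f_i/u_i,
\end{equation}
which doubles the price of a full copy. Even an exact solution of the
linearized instance may lose this factor. Put $u$ cities and two facilities at
one place, the first facility with capacity $u$ and cost~$1$, and the second
with capacity $1$ and cost $2/(u+2)$. The linearized instance prefers the
second, whose true cost is $2u/(u+2)$. So better algorithms for the
uncapacitated problem do not give a factor below $2$ through this reduction.

In this paper, we give a $1.99$-approximation for the \scflp. Call a facility
a \emph{hub} if it is paid according to the right-hand side
of~\eqref{eq-linear}. A hub is expensive, but it accepts any number of cities.
We first choose hubs greedily. Then we repeatedly close a hub, buy stars at
their exact price for some of its cities, and send its other cities to the
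remaining hubs. This step lowers the factor on the opening cost and raises the
factor on the connection cost. A scaling of the costs and a final greedy
augmentation move the two factors in the opposite direction, and we show that
both can be brought below $1.99$.

The analysis of the first two phases leads to families of factor-revealing
programs, indexed by the size of a star, and every member of each family has
to be bounded. Fernandes, Meira, Miyazawa, and Pedrosa~\cite{FernandesMMP15}
proposed a general way to do this. One makes the dual multipliers constant on
blocks of indices, and obtains a single small program, an \emph{upper bound
factor-revealing program} (UPFRP), that bounds the whole family. The strongly
factor-revealing programs of Mahdian and Yan~\cite{MahdianY11} are closely
related. We apply this idea to the greedy phase. There we need bi-factors
very close to $(1,2)$, and in that range the UPFRP of~\cite{FernandesMMP15} is
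unbounded, as its authors point out. We repair this by keeping the interaction
of each block with itself. Three blocks of unequal sizes are then enough. For
the exchange phase, a similar summation over two blocks is enough.

Several other ingredients come from earlier work. The greedy algorithm and its
factor-revealing program are due to Jain \etal~\cite{JainMMSV03}, and their
use with linear costs to Mahdian, Ye, and Zhang~\cite{MahdianYZ06}. Scaling
and greedy augmentation are from~\cite{GuhaK99,CharikarG05,MahdianYZ06}.
Closing one facility and opening others by means of a knapsack computation is
an operation of P\'al, Tardos, and Wexler~\cite{PalTW01} for hard capacities.
Our rerouting of cities follows the local search analyses
in~\cite{AryaGKMMP04,GuptaT08}. Cohen-Addad, Grandoni, Lee, and
Schwiegelshohn~\cite{CohenAddadGLS23} ran local search after the same greedy
algorithm to pass the bi-factor $(1,2)$ for the uncapacitated problem, and they
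also exploit the behavior of the greedy algorithm near that point. What is new
here is the local search on solutions that mix hubs with exactly priced stars,
the bound on its local optima (Lemma~\ref{lemma-local}), and the resulting
factor.

The rest of the text follows the three phases. Section~\ref{sec-greedy}
derives the UPFRP for the greedy algorithm and bounds it.
Section~\ref{sec-exchange} describes and analyzes the exchanges, and
Section~\ref{sec-augment} treats the augmentation. The factor $1.99$ is
obtained in Section~\ref{sec-factor}, and Section~\ref{sec-remarks} lists some
questions that remain.

\section{A factor-revealing analysis of the greedy algorithm}\label{sec-greedy}

From now on, fix an instance and an arbitrary \emph{reference solution}
$\calo$, that is, a partition of $C$ into stars. Let $F^*$ and $C^*$ be its
opening and connection costs. We write $(x)^+=\max(x,0)$ and
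$f(B)=\sum_{i\in B}f_i$.

The algorithms use three constant weights $\theta,K,\tau\ge1$, chosen in
Section~\ref{sec-factor}. They multiply, respectively, the opening costs of
hubs, the distances, and the opening costs of bought stars. The weighted cost
of serving city $j$ from hub $i$ is
\[
  s_{ij}=a_i+K\,d(i,j).
\]
The first phase is the second algorithm of Jain \etal~\cite{JainMMSV03}, run
with opening costs $\theta f_i$ and service costs $s_{ij}$.

\paragraph{Algorithm $A1(\theta,K)$~\cite{JainMMSV03}}
\begin{enumerate}
\item Start at time $t:=0$ with the set of hubs $B:=\emptyset$. At any moment,
the \emph{bid} of city $j$ is $b_j=\min(t,\min_{i\in B}s_{ij})$, and $j$
\emph{offers} $(b_j-s_{ij})^+$ to each facility $i$. City $j$ is
\emph{connected} once $\min_{i\in B}s_{ij}\le t$.
\item While some city is not connected:
\begin{enumerate}
\item if the offers to some $i\notin B$ add up to $\theta f_i$, add $i$ to $B$;
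\item otherwise, increase $t$ continuously.
\end{enumerate}
\end{enumerate}

\medskip

The algorithm runs in polynomial time~\cite{JainMMSV03}. Let $t_j$ be the time
at which city $j$ becomes connected. For the final set $B$, let
\[
  \Phi_0=\theta f(B)+\sum_{j\in C}\min_{i\in B}s_{ij}.
\]
The next lemma collects the standard properties of the algorithm. We prove it
to make clear how the numbers $a_i$ enter.

\begin{lemma}\label{lemma-greedy}
We have $\Phi_0=\sum_{j\in C}t_j$. Moreover, let $0\le t\le\max_j t_j$, and
consider the bids at time~$t$, before any facility is added at that time. Then:
\begin{enumerate}
\item[(i)] the offers to any facility $i$ add up to at most $\theta f_i$;
\item[(ii)] if $t_j\ge t$, then $b_j=t$;
\item[(iii)] if $t_j\le t\le t_l$, then $t_l\le b_j+K\,d(j,l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As time passes, exactly the bids of the unconnected cities grow, at unit rate.
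When $i$ is added to $B$, each bid drops by the offer made to $i$, so the sum
of the bids drops by $\theta f_i$. Hence
$\theta f(B)+\sum_jb_j=\sum_j\min(t,t_j)$ at all times. At the end, this says
that $\Phi_0=\sum_jt_j$.

A hub receives no positive offer. The total offer to any other facility $i$
grows continuously, never increases when a hub is added, and is not allowed to
pass $\theta f_i$. This proves~(i).

If $i$ is added at time $t'$, then $t_l\le\max(t',s_{il})$ for every city $l$.
Suppose that $b_j<t$. Then $b_j=s_{ij}$ for some $i$ added at a time $t'<t$.
Thus $t_j<t$, which proves~(ii). Also, $t_l\ge t$ implies
$t_l\le s_{il}\le b_j+K\,d(j,l)$, which proves~(iii) in this case. Finally,
suppose that $b_j=t\ge t_j$. Some $i$ added no later than time $t$ has
$s_{ij}\le t$, and so $t_l\le\max(t,s_{il})\le t+K\,d(j,l)$.
\end{proof}

For a fixed $\gamma_f\ge1$, these properties give the following
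factor-revealing program. The variables $\alpha_j$ and $\rho_g$ are free in
sign.
\begin{equation}\label{program-greedy}
\begin{array}{rlll}
z_k= & \sup & \sum_{j=1}^k\alpha_j-\gamma_f f\\[2pt]
 & \mbox{\rm s.t.} & \sum_{j=1}^k d_j\le1\\[2pt]
 & & \rho_g\ge\alpha_l-d_l & \quad\forall\;1\le g\le l\le k\\[2pt]
 & & \suml_{j=1}^{g-1}(\rho_g-2d_j)^+ +\suml_{j=g}^k(\alpha_g-d_j)^+\le f
   & \quad\forall\;1\le g\le k\\[2pt]
 & & d_j,\,f\ge0 & \quad\forall\;1\le j\le k.
\end{array}
\end{equation}
We call the third constraint, for a given $g$, \emph{row $g$}.

\begin{lemma}\label{lemma-reveal}
Let $n$ be a positive integer, and suppose that $z_k\le\gamma_c$ for every
multiple $k$ of $n$. Then
$\Phi_0\le(\theta\gamma_f+1)F^*+\gamma_cK\,C^*$.
\end{lemma}
\begin{proof}
Take a star $(i,S)\in\calo$. List each city of $S$ exactly $n$ times, in
non-decreasing order of $t_j$, and number the entries from $1$ to $k=n|S|$. Set
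\[
 \alpha_j=t_j-a_i,\qquad d_j=K\,d(i,j),\qquad f=n\theta f_i,\qquad
 \rho_g=\max_{l\ge g}(\alpha_l-d_l).
\]
Apply Lemma~\ref{lemma-greedy} at time $t=t_g$. Entry $j$ offers
$(b_j-a_i-d_j)^+$ to $i$. For $j\ge g$, this is $(\alpha_g-d_j)^+$ by~(ii). For
$j<g\le l$, property~(iii) gives $b_j\ge t_l-d_j-d_l$, so the offer is at least
$(\rho_g-2d_j)^+$. Row $g$ now follows from~(i).

Thus all constraints of~\eqref{program-greedy} hold, except possibly the
first. The others are homogeneous, so we may divide all variables by any
number larger than $\sum_jd_j$. It follows that
$\sum_j\alpha_j\le\gamma_ff+\gamma_c\sum_jd_j$. Dividing by $n$, we get
\[
  \sum_{j\in S}t_j\ \le\ \theta\gamma_ff_i+|S|\,a_i+\gamma_cK\sum_{j\in S}d(i,j).
\]
Since $|S|\,a_i\le f_i$, the lemma follows by summing over $\calo$.
\end{proof}

\subsection{A first analysis}

We now pass to a program whose size does not depend on $k$. Fix positive
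integers $n_1,\dots,n_r$, with sum $n$. For $k=pn$, split the indices into
consecutive blocks $J_1,\dots,J_r$ with $|J_b|=pn_b$. As
in~\cite{FernandesMMP15}, all rows of a block receive the same multiplier, and
the factors $p$ cancel. The result is the following UPFRP, in which the
variables $A_b$ are free in sign.
\begin{equation}\label{program-upper}
\begin{array}{rlll}
\hat z= & \sup & \sum_{b=1}^rA_b-\gamma_f f\\[2pt]
 & \mbox{\rm s.t.} & \sum_{b=1}^rD_b\le1\\[2pt]
 & & \suml_{q<b}\big(\frac{n_q}{n_l}(A_l-D_l)-2D_q\big)^+ +(A_b-2D_b)^+\\
 & & \qquad{}+\suml_{q>b}\big(\frac{n_q}{n_b}A_b-D_q\big)^+\le f
   & \quad\forall\;1\le b\le l\le r\\[2pt]
 & & D_b,\,f\ge0 & \quad\forall\;1\le b\le r.
\end{array}
\end{equation}
The diagonal term $(A_b-2D_b)^+$ is the one that has no counterpart
in~\cite{FernandesMMP15}.

\begin{lemma}\label{lemma-upper}
$z_k\le\hat z$ for every multiple $k$ of $n$.
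\end{lemma}
\begin{proof}
Given a feasible solution of~\eqref{program-greedy}, let
$A_b=\sum_{j\in J_b}\alpha_j$ and $D_b=\sum_{j\in J_b}d_j$. This keeps the
objective value. Fix $b\le l$, and add the rows $g\in J_b$, each with
multiplier $1/|J_b|$. We group the terms by the block $J_q$ that contains $j$,
and use that a sum of positive parts is at least the positive part of the sum.

Let $\bar\rho$ be the average of $\rho_g$ over $J_b$. Then
$\bar\rho\ge(A_l-D_l)/|J_l|$. For $l=b$, this follows from
$\rho_g\ge\alpha_g-d_g$. For $l>b$, it holds for each $\rho_g$ separately.
Hence a block $q<b$ contributes at least
\[
  (|J_q|\,\bar\rho-2D_q)^+\ \ge\ \Big(\frac{n_q}{n_l}(A_l-D_l)-2D_q\Big)^+ .
\]
A block $q>b$ contributes at least $(\frac{n_q}{n_b}A_b-D_q)^+$. The
contribution of block $b$ is non-negative, and is at least
\[
 \frac1{|J_b|}\sum_{g\in J_b}\Big(\sum_{j\in J_b,\,j<g}(\alpha_g-d_g-2d_j)
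   +\sum_{j\in J_b,\,j\ge g}(\alpha_g-d_j)\Big).
\]
In the double sum, each $\alpha_g$ appears $|J_b|$ times. The distance in
position $s$ of the block is subtracted $(s-1)+2(|J_b|-s)+s=2|J_b|-1$ times.
So this expression is at least $A_b-2D_b$, and the constraint
of~\eqref{program-upper} for $(b,l)$ holds.
\end{proof}

With one block and $\gamma_f=1$, the program says that $A_1\le f+2D_1$, so
$\hat z\le2$. For $\theta=K=1$, Lemma~\ref{lemma-reveal} then gives
$\Phi_0\le2F^*+2C^*$. By~\eqref{eq-linear}, this recovers the factor $2$
of~\cite{MahdianYZ06}.

\subsection{An improved analysis}

With a long block between two short ones, we can lower $\gamma_c$ by about
$1/m$ while raising $\gamma_f$ by only $O(1/m^2)$.

\begin{lemma}\label{lemma-three}
For every positive integer $m$, we have
$\Phi_0\le(\theta\gamma_f+1)F^*+\gamma_cK\,C^*$, where
\begin{equation}\label{eq-gammas}
  \gamma_f=1+\frac{3}{(m+2)(2m+1)}
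  \qquad\mbox{and}\qquad
  \gamma_c=2-\frac{2(m-1)}{(m+2)(2m+1)}.
\end{equation}
\end{lemma}
\begin{proof}
Take $(n_1,n_2,n_3)=(m+1,\,m(m+1),\,m)$. By Lemmas~\ref{lemma-reveal}
and~\ref{lemma-upper}, it is enough to show that $\hat z\le\gamma_c$. We use
two constraints of~\eqref{program-upper}, and the fact that $(x)^+\ge cx$ for
$0\le c\le1$.

In the constraint for $(b,l)=(1,1)$, take the terms of blocks $1$, $2$, and $3$
with $c=\frac12$, $1$, and $0$. This gives
\[
  \big(m+\tfrac12\big)A_1-D_1-D_2\ \le\ f.
\]
In the constraint for $(b,l)=(2,3)$, take them with
$c=\frac{m(m+2)}{(m+1)^2}$, $1$, and $1$. This gives
\[
  \frac{m+2}{m+1}\,(A_3-D_3)-\frac{2m(m+2)}{(m+1)^2}\,D_1
  +\frac{m+2}{m+1}\,A_2-2D_2-D_3\ \le\ f.
\]
Multiply the first inequality by $\mu_1=\frac2{2m+1}$ and the second by
$\mu_2=\frac{m+1}{m+2}$, and add them:
\[
  A_1+A_2+A_3\ \le\ (\mu_1+\mu_2)f+\Big(\mu_1+\frac{2m}{m+1}\Big)D_1
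   +(\mu_1+2\mu_2)D_2+(1+\mu_2)D_3 .
\]
Now $\mu_1+\mu_2=\gamma_f$ and $\mu_1+2\mu_2=\gamma_c$. The coefficients of
$D_1$ and $D_3$ are at most $\gamma_c$, because $\frac m{m+1}\le\mu_2$ and
$1\le\mu_1+\mu_2$.
\end{proof}

\section{Analysis of the exchange algorithm}\label{sec-exchange}

The second phase moves cities from hubs to stars. It maintains a set $B$ of
hubs, a set $U$ of cities that are still served by hubs, and a family $\calz$
of \emph{bought} stars that partitions $C\setminus U$. For $j\in U$, let
$\sigma(j)$ be a hub $h$ that minimizes $s_{hj}$, with ties broken by a fixed
order, and let $v_j=s_{\sigma(j)j}$. The potential of a state is
\[
 \Phi=\theta f(B)+\sum_{j\in U}v_j
   +\sum_{(i,S)\in\calz}\Big(\tau f_i+K\sum_{j\in S}d(i,j)\Big).
\]

For a hub $h$, let $G_h=\{j\in U:\sigma(j)=h\}$. For $j\in G_h$, let
$v_j^h=\min_{i\in B\setminus\{h\}}s_{ij}$, which is infinite if $B=\{h\}$.
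Finally, let $\kappa_h(k)$ be the least weighted cost of stars that serve $k$
cities placed at the position of $h$. That is, $\kappa_h(0)=0$ and
\[
 \kappa_h(k)=\min_{i\in F}\ \min_{1\le k'\le\min(k,u_i)}
   \big(\kappa_h(k-k')+\tau f_i+k'K\,d(h,i)\big).
\]

\paragraph{Algorithm $A2(\theta,K,\tau)$}
\begin{enumerate}
\item Let $B$ be the output of $A1(\theta,K)$. Set $U:=C$ and
$\calz:=\emptyset$.
\item While one of the following moves applies, perform it:
\begin{enumerate}
\item \emph{Purchase}. Some star $(i,S)$ with $S\subseteq U$ satisfies
\[
  \tau f_i+K\sum_{j\in S}d(i,j)\ <\ \sum_{j\in S}v_j.
\]
Add $(i,S)$ to $\calz$, and remove $S$ from $U$.
\item \emph{Exchange}. Some hub $h$ and some $S\subseteq G_h$, possibly empty,
satisfy
\[
  \kappa_h(|S|)+K\sum_{j\in S}d(h,j)+\sum_{j\in G_h\setminus S}v_j^h
  \ <\ \theta f_h+\sum_{j\in G_h}v_j.
\]
Split $S$ into stars whose facilities and sizes attain $\kappa_h(|S|)$, and add
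them to $\calz$. Remove $S$ from $U$ and $h$ from $B$.
\end{enumerate}
\end{enumerate}

\medskip

\begin{lemma}\label{lemma-time}
Algorithm $A2$ runs in polynomial time. Throughout its execution,
$\Phi\le\Phi_0$, and $B\ne\emptyset$ whenever $U\ne\emptyset$.
\end{lemma}
\begin{proof}
Each move decreases $|B|+|U|$, so there are at most $|F|+|C|$ moves. For a
given facility $i$ and a given size of $S$, the best purchase takes the cities
with the largest values of $v_j-K\,d(i,j)$. The numbers $\kappa_h(k)$, for
$k\le|C|$, are computed from their recurrence. For a given hub $h$ and a given
size of $S$, the best exchange takes the cities with the largest values of
$v_j^h-K\,d(h,j)$. If $B=\{h\}$, only $S=G_h=U$ can qualify, which proves the
last claim.

Initially $\Phi=\Phi_0$, and a purchase clearly decreases $\Phi$. In an
exchange, the new stars add at most $\kappa_h(|S|)+K\sum_{j\in S}d(h,j)$ to
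$\Phi$, by the triangle inequality. The cities of $G_h\setminus S$ now pay
$v_j^h$, and the other cities of $U$ keep their hubs. So an exchange also
decreases $\Phi$.
\end{proof}

In the rest of this section, $B$, $U$, and $\calz$ are those of the final
state, and we assume that $B\ne\emptyset$. We use the reference solution to
build one candidate exchange for each hub.

Consider a star $(i,S')\in\calo$ for which $S=S'\cap U$ is not empty. Its
\emph{home} is a hub $h$ that minimizes $a_h+K\,d(h,i)$. Split $S$ into the
block $N=S\cap G_h$ of cities served by the home, and the block
$I=S\setminus N$. For this star, define
\[
\begin{array}{lll}
  f=\tau f_i, &\qquad \Delta=K\,d(h,i), &\qquad W=a_h+\Delta,\\[3pt]
  d_j=K\,d(i,j)\ \ \mbox{for } j\in S, &\qquad e_j=K\,d(h,j)\ \ \mbox{for } j\in N.
\end{array}
\]
These numbers satisfy the following constraints:
\begin{equation}\label{program-star}
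\begin{array}{ll}
  W-d_j\le v_j\le W+d_j & \quad\forall\;j\in S\\[2pt]
  \Delta\le e_j+d_j & \quad\forall\;j\in N\\[2pt]
  \sum_{j\in S}v_j\le f+\sum_{j\in S}d_j\\[2pt]
  d_j,\,e_j,\,f\ge0.
\end{array}
\end{equation}
Indeed, $v_j\le s_{hj}\le W+d_j$, and the choice of $h$ gives
$W\le a_{\sigma(j)}+K\,d(\sigma(j),i)\le v_j+d_j$. The second constraint is the
triangle inequality. The third holds because the purchase of $(i,S)$ does not
apply.

When the home is closed, there are two ways to serve $N$. We may buy a copy of
$i$, or we may send $N$ to the hubs that serve $I$. A city of $I$ is moved only
when its own hub is closed, and then it goes to the home. The two alternatives
have the estimates
\begin{align*}
 P  &= f+\sum_{j\in N}(e_j+\Delta)+\sum_{j\in I}(W+d_j),\\
 P' &= \sum_{j\in N}\Big(d_j+\frac1{|I|}\sum_{l\in I}(v_l+d_l)\Big)
       +\sum_{j\in I}(W+d_j),
\end{align*}
where $P'=\infty$ if $I$ is empty.

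\begin{lemma}\label{lemma-tests}
The value $\theta f(B)+\sum_{j\in U}v_j$ is at most the sum of $\min(P,P')$
over the reference stars that meet $U$.
\end{lemma}
\begin{proof}
Call such a star \emph{selected} if $P\le P'$. For a hub $h$, let
$S_h\subseteq G_h$ be the union of the blocks $N$ of the selected stars with
home $h$. The exchange for $h$ and $S_h$ does not apply, so
\begin{equation}\label{eq-test}
  \theta f_h+\sum_{j\in G_h}v_j\ \le\
  \kappa_h(|S_h|)+K\sum_{j\in S_h}d(h,j)+\sum_{j\in G_h\setminus S_h}v_j^h .
\end{equation}
Each block $N$ fits in one copy of the facility of its star. Hence the first
two terms on the right add up to at most the sum of
$f+\sum_{j\in N}(e_j+\Delta)$ over the selected stars with home $h$.

Now take $j\in G_h\setminus S_h$, and consider its reference star. There are
two cases. If the home of the star is not $h$, then $j\in I$, and serving $j$
from the home shows that $v_j^h\le W+d_j$. Otherwise, $j\in N$ and the star is
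not selected, so $I\ne\emptyset$. For every $l\in I$ we have $\sigma(l)\ne h$,
and thus
\[
  v_j^h\ \le\ s_{\sigma(l)j}\ \le\ v_l+K\,d(l,j)\ \le\ v_l+d_l+d_j .
\]
We use the average of these bounds over $l\in I$.

Sum~\eqref{eq-test} over all hubs. Each city of $U$ belongs to exactly one set
$G_h$. Therefore, on the right, a selected star is charged $P$, and any other
star is charged $P'$.
\end{proof}

Maximizing $\min(P,P')$ subject to~\eqref{program-star} is our second family of
factor-revealing programs, with one member for each pair $(|N|,|I|)$. We again
use multipliers that are constant on each block. The sizes then enter only
through the fraction $|I|/|S|$.

\begin{lemma}\label{lemma-star}
Let $\lambda=4-2\sqrt2$. Every solution of~\eqref{program-star} satisfies
\[
  \min(P,P')\ \le\ \lambda f+3\sum_{j\in S}d_j+2\sum_{j\in N}e_j .
\]
\end{lemma}
\begin{proof}
Let $k=|S|$ and $x=|I|/k$, and define the block variables
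\[
  D_N=\sum_{j\in N}d_j,\qquad D_I=\sum_{j\in I}d_j,\qquad
  E=\sum_{j\in N}e_j,\qquad H=\sum_{j\in I}(v_j-W).
\]
Summing the first two constraints within the blocks gives $|H|\le D_I$,
$\sum_{j\in N}v_j\ge|N|\,W-D_N$, and $|N|\,\Delta\le E+D_N$. With the third
constraint, we obtain
\begin{align}
  kW &\le f+2D_N+D_I-H, \label{eq-kw}\\
  P  &\le f+2E+D_N+D_I+x\,kW. \label{eq-p}
\end{align}
If $x=0$, then~\eqref{eq-p} already proves the lemma. So assume that $x>0$.
Since $|N|/|I|=(1-x)/x$, we have
\begin{equation}\label{eq-pp}
  P'=kW+D_N+D_I+\frac{1-x}{x}\,(D_I+H).
\end{equation}

For $w\in[0,1]$, put $y=w(1-x)/x$ and $z=(1-w)x+w$, and note that $0\le z\le1$.
Combine~\eqref{eq-p} and~\eqref{eq-pp} with multipliers $1-w$ and $w$, and then
apply~\eqref{eq-kw} with multiplier $z$:
\begin{align*}
 \min(P,P')
  &\le(1-w)(f+2E)+D_N+(1+y)D_I+yH+z\,kW\\
  &\le(1-w+z)f+2E+(1+2z)D_N+(1+y+z)D_I+(y-z)H\\
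  &\le\big(1+(1-w)x\big)f+2E+3D_N+\big(1+2\max(y,z)\big)D_I .
\end{align*}
It remains to find $w$ with $y\le1$ and $(1-w)x\le3-2\sqrt2$. If
$x\ge\frac12$, take $w=1$. If $x<\frac12$, take $w=x/(1-x)$. Then $y=1$ and, by
the inequality between the arithmetic and geometric means,
\[
  (1-w)x=3-2(1-x)-\frac1{1-x}\ \le\ 3-2\sqrt2 .\qedhere
\]
\end{proof}

For the final state of $A2$, write
\[
  L=\sum_{j\in U}a_{\sigma(j)}\qquad\mbox{and}\qquad
  Q=\sum_{j\in U}d(\sigma(j),j),
\]
so that $\sum_{j\in U}v_j=L+KQ$.

\begin{lemma}\label{lemma-local}
$\theta f(B)+L-KQ\ \le\ \lambda\tau F^*+3K\,C^*$.
\end{lemma}
\begin{proof}
If $B=\emptyset$, then $U=\emptyset$ and the left-hand side is zero. Otherwise,
apply Lemmas~\ref{lemma-tests} and~\ref{lemma-star}. The blocks $N$ are
disjoint, and $e_j=K\,d(\sigma(j),j)$ for their cities. Hence
$\theta f(B)+L+KQ\le\lambda\tau F^*+3K\,C^*+2KQ$.
\end{proof}

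The coefficient $\lambda\approx1.17$ of the opening cost is well below $2$.
Two things are missing from this bound: the bought stars do not appear, and
the connection cost $Q$ has the wrong sign. Both are supplied by the inequality
$\Phi\le\Phi_0$, and this is the reason for taking $\tau$ and $K$ larger than
one.

\section{Scaling and greedy augmentation}\label{sec-augment}

The last phase works with the original costs. Let $X$ be $f(B)$ plus the
opening cost of all bought stars. The \emph{charge} of city $j$ is
$\pi_j=a_h+d(h,j)$ if $j$ is served by hub $h$, and $\pi_j=d(i,j)$ if $j$
belongs to a bought star with facility $i$. Let $Y=\sum_{j\in C}\pi_j$.
By~\eqref{eq-linear}, opening enough copies of each hub gives a solution of
cost at most $X+Y$.

The \emph{gain} $\Gamma_i$ of facility $i$ is the maximum of
$\sum_{j\in S}(\pi_j-d(i,j))$ over all $S\subseteq C$ with $|S|\le u_i$. It is
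attained by taking up to $u_i$ cities with the largest positive terms.

\paragraph{Algorithm $A3(\theta,K,\tau)$}
\begin{enumerate}
\item Run $A2(\theta,K,\tau)$, and serve each city $j\in U$ from $\sigma(j)$.
\item While $\Gamma_i>f_i$ for some facility $i$:
\begin{enumerate}
\item among such facilities, choose one that maximizes $\Gamma_i/f_i$, where
the ratio is infinite if $f_i=0$;
\item buy a star $(i,S)$ that attains $\Gamma_i$ with positive terms only, and
take the cities of $S$ away from their previous hubs or stars.
\end{enumerate}
\item Return the bought stars that still contain cities, and the copies needed
by the hubs.
\end{enumerate}

\medskip

A star that loses all its cities is still counted in $X$. Thus an iteration
adds $f_i$ to $X$ and subtracts $\Gamma_i$ from $Y$, and the output costs at
most the final value of $X+Y$. No charge ever increases, and each iteration
lowers some $\pi_j$ to one of the values $d(i,j)$. So there are at most
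$|C|\,|F|$ iterations.

The next lemma is the usual bound for greedy
augmentation~\cite{GuhaK99,CharikarG05,MahdianYZ06}. We prove it in the form
needed here, where the objects that are added are stars of limited size.

\begin{lemma}\label{lemma-augment}
Let $X_0$ and $Y_0$ be the values of $X$ and $Y$ after Step~1. The output of
$A3$ costs at most
\[
  X_0+\frac{Y_0}{\theta}+F^*\ln\theta+\Big(1-\frac1\theta\Big)C^* .
\]
\end{lemma}
\begin{proof}
Fix $M>F^*$. Let $\psi(y)=y$ for $y\le M$, and $\psi(y)=M+M\ln(y/M)$ for
$y>M$. This function is concave and differentiable. We claim that
$X+\psi(Y-C^*)$ never increases.

Let $y=Y-C^*$ before an iteration. The reference stars partition $C$, so
\begin{equation}\label{eq-gains}
  y\ \le\sum_{(i',S)\in\calo}\Gamma_{i'} .
\end{equation}
Let $i$ be the chosen facility. We show that $f_i\le\Gamma_i\,\psi'(y)$. This
is clear if $f_i=0$. Otherwise, $\Gamma_{i'}\le(\Gamma_i/f_i)f_{i'}$ for every
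facility $i'$, and~\eqref{eq-gains} gives $y\le(\Gamma_i/f_i)M$. This settles
the case $y>M$, in which $\psi'(y)=M/y$. For $y\le M$, use $f_i<\Gamma_i$. By
concavity, $\psi(y)-\psi(y-\Gamma_i)\ge\Gamma_i\,\psi'(y)\ge f_i$, and the
claim follows.

At the end, $\Gamma_{i'}\le f_{i'}$ for all $i'$, so $Y-C^*\le M$
by~\eqref{eq-gains}. Hence the final values satisfy
\[
  X+Y\ =\ X+\psi(Y-C^*)+C^*\ \le\ X_0+\psi(Y_0-C^*)+C^* .
\]
The tangent to $\psi$ at $\theta M$ gives $\psi(y)\le y/\theta+M\ln\theta$ for
all $y$. Now let $M$ tend to $F^*$.
\end{proof}

\section{An approximation factor below two}\label{sec-factor}

We combine the bounds for the three phases, giving weight $1-\varepsilon$ to
the greedy bound and weight $\varepsilon$ to the bound on local optima.

\begin{theorem}\label{theorem-bifactor}
Let $\theta\ge1$ and $0\le\varepsilon<\frac12$ be rational constants, and set
$K=1/(1-2\varepsilon)$ and $\tau=\theta/(1-\varepsilon)$. Let $\gamma_f$ and
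$\gamma_c$ be given by~\eqref{eq-gammas} for some positive integer $m$, and let
$\lambda=4-2\sqrt2$. Then $A3(\theta,K,\tau)$ is a polynomial-time
$(\beta_f,\beta_c)$-approximation for the \scflp, where
\begin{align*}
 \beta_f&=(1-\varepsilon)\Big(\gamma_f+\frac1\theta\Big)
   +\frac{\lambda\varepsilon}{1-\varepsilon}+\ln\theta,\\
 \beta_c&=1+\frac1\theta
   \Big(\frac{(1-\varepsilon)\gamma_c+3\varepsilon}{1-2\varepsilon}-1\Big).
\end{align*}
\end{theorem}
\begin{proof}
Consider the final state of $A2$, and let $Z_f$ and $Z_c$ be the opening and
connection costs of~$\calz$. Then $X_0=f(B)+Z_f$ and $Y_0=L+Q+Z_c$.
Lemmas~\ref{lemma-three} and~\ref{lemma-time} give the first inequality below,
and Lemma~\ref{lemma-local} is the second:
\begin{align*}
 \theta f(B)+L+KQ+\tau Z_f+KZ_c&\ \le\ (\theta\gamma_f+1)F^*+\gamma_cK\,C^*,\\
 \theta f(B)+L-KQ&\ \le\ \lambda\tau F^*+3K\,C^*.
\end{align*}
Multiply them by $1-\varepsilon$ and $\varepsilon$, respectively, and add. On
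the left, $Q$ gets the coefficient $(1-2\varepsilon)K=1$, $Z_f$ gets
$(1-\varepsilon)\tau=\theta$, and $Z_c$ gets $(1-\varepsilon)K\ge1$. Therefore
\[
 \theta X_0+Y_0\ \le\
 \Big((1-\varepsilon)(\theta\gamma_f+1)
    +\frac{\lambda\varepsilon\theta}{1-\varepsilon}\Big)F^*
 +\frac{(1-\varepsilon)\gamma_c+3\varepsilon}{1-2\varepsilon}\,C^* .
\]
Divide by $\theta$ and substitute in Lemma~\ref{lemma-augment}. The running
time was bounded in Lemma~\ref{lemma-time} and in Section~\ref{sec-augment}.
\end{proof}

\begin{theorem}\label{theorem-main}
Algorithm $A3(\frac98,\frac{18}{17},\frac{81}{70})$ is a deterministic
polynomial-time $1.99$-approximation for the \scflp.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{theorem-bifactor} with $\theta=\frac98$,
$\varepsilon=\frac1{36}$, and $m=25$. Then $K=\frac{18}{17}$,
$\tau=\frac{81}{70}$, $\gamma_f=\frac{460}{459}$, and
$\gamma_c=\frac{902}{459}$. We get
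\begin{align*}
 \beta_f&=\frac{35}{36}\cdot\frac{868}{459}+\frac{4-2\sqrt2}{35}+\ln\frac98
   \ <\ 1.83854+0.03348+0.11779\ <\ 1.99,\\
 \beta_c&=1+\frac89\Big(\frac{35\gamma_c+3}{34}-1\Big)
   \ =\ 1+\frac89\cdot\frac{17341}{15606}\ <\ 1.988 .
\end{align*}
Take an optimal solution as the reference solution.
\end{proof}

\paragraph{Subadditive facility costs.}
In the universal facility location problem~\cite{MahdianP03}, facility $i$
costs $\phi_i(k)$ when it serves $k$ cities, where $\phi_i$ is non-decreasing
and $\phi_i(0)=0$. The \scflp has subadditive functions, that is,
$\phi_i(k+k')\le\phi_i(k)+\phi_i(k')$. Our result covers all of them.

\begin{theorem}\label{theorem-subadditive}
There is a polynomial-time $1.99$-approximation for metric universal facility
location with subadditive cost functions, given by their values on
$0,\dots,|C|$.
\end{theorem}
\begin{proof}
Replace each facility $i$ with $|C|$ facilities at the same position. For
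$u=1,\dots,|C|$, one of them has capacity $u$ and opening cost $\phi_i(u)$. A
solution of the original instance gives a solution of this \scflp instance
with the same cost, using one star for each facility that serves some city.
Conversely, merge all the stars that use replacements of $i$. By monotonicity
and subadditivity, this does not increase the cost. Now apply
Theorem~\ref{theorem-main}.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

We showed that the \scflp can be approximated within a factor smaller than the
integrality gap of its natural relaxation. The guarantee is necessarily
relative to the integral optimum. Integrality is used in
Lemma~\ref{lemma-tests}, where each city lies in a single reference star and
the selected stars are bought whole. As a by-product, program
\eqref{program-upper} gives a UPFRP for the metric greedy algorithm that is
bounded at $\gamma_f=1$, which was asked for in~\cite{FernandesMMP15}.

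The approximation threshold of the \scflp remains open, between
$1.463\ldots$ and $1.99$. One source of loss in our analysis is that an
exchange estimates every new connection by a path through the closed hub. This
makes the move computable by a knapsack recurrence, but it creates the term
$2\sum_je_j$ of Lemma~\ref{lemma-star}. Any reduction of this term would
improve the factor. Finally, we treated cities with unit demand. Splittable
integer demands can be handled by replicating cities, but the running time is
then only pseudo-polynomial.

\begin{thebibliography}{99}

\bibitem{AryaGKMMP04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem{CharikarG05}
M.~Charikar and S.~Guha.
Improved combinatorial algorithms for facility location problems.
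\emph{SIAM J. Comput.}, 34(4):803--824, 2005.

\bibitem{ChudakS99}
F.A. Chudak and D.B. Shmoys.
Improved approximation algorithms for a capacitated facility location problem.
In \emph{Proc. SODA}, 1999.

\bibitem{CohenAddadGLS23}
V.~Cohen-Addad, F.~Grandoni, E.~Lee, and C.~Schwiegelshohn.
Breaching the 2 LMP approximation barrier for facility location with
applications to $k$-median.
In \emph{Proc. SODA}, 2023.

\bibitem{FernandesMMP15}
C.G. Fernandes, L.A.A. Meira, F.K. Miyazawa, and L.L.C. Pedrosa.
A systematic approach to bound factor-revealing LPs and its application to the
metric and squared metric facility location problems.
\emph{Math. Program.}, 153(2):655--685, 2015. arXiv:1111.1672.

\bibitem{GuhaK99}
S.~Guha and S.~Khuller.
Greedy strikes back: improved facility location algorithms.
\emph{J. Algorithms}, 31(1):228--248, 1999.

\bibitem{GuptaT08}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
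arXiv:0809.2554, 2008.

\bibitem{HMM26}
M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni.
Metric facility location at the approximation threshold.
arXiv:2611.35229, 2026.

\bibitem{JainMMSV03}
K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.V. Vazirani.
Greedy facility location algorithms analyzed using dual fitting with
factor-revealing LP.
\emph{J. ACM}, 50(6):795--824, 2003.

\bibitem{JainV01}
K.~Jain and V.V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems
using the primal-dual schema and Lagrangian relaxation.
\emph{J. ACM}, 48(2):274--296, 2001.

\bibitem{Li13}
S.~Li.
A 1.488 approximation algorithm for the uncapacitated facility location problem.
\emph{Inform. and Comput.}, 222:45--58, 2013.

\bibitem{MahdianP03}
M.~Mahdian and M.~P\'al.
Universal facility location.
In \emph{Proc. ESA}, LNCS 2832, pages 409--421, 2003.

\bibitem{MahdianY11}
M.~Mahdian and Q.~Yan.
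Online bipartite matching with random arrivals: an approach based on strongly
factor-revealing LPs.
In \emph{Proc. STOC}, 2011.

\bibitem{MahdianYZ03}
M.~Mahdian, Y.~Ye, and J.~Zhang.
A 2-approximation algorithm for the soft-capacitated facility location problem.
In \emph{Proc. APPROX}, 2003.

\bibitem{MahdianYZ06}
M.~Mahdian, Y.~Ye, and J.~Zhang.
Approximation algorithms for metric facility location problems.
\emph{SIAM J. Comput.}, 36(2):411--432, 2006.

\bibitem{OpenAI26}
OpenAI.
The approximation threshold for metric $k$-median.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PalTW01}
M.~P\'al, \'E.~Tardos, and T.~Wexler.
Facility location with nonuniform hard capacities.
In \emph{Proc. FOCS}, 2001.

\bibitem{Vygen05}
J.~Vygen.
Approximation algorithms for facility location problems (lecture notes).
Research Institute for Discrete Mathematics, University of Bonn, 2005.

\end{thebibliography}

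\end{document}
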